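\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[width=6.3in, height=8.5in, centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\bar 0}}
\newcommand{\godd}{\mathfrak{g}_{\bar 1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Gev}{G_{\bar 0}}
\newcommand{\datum}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
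\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[Lie superalgebras of finite global dimension]{Lie superalgebras of finite global dimension via perturbation of odd derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in terms of ordinary Lie algebras and their modules, the finite-dimensional Lie superalgebras over an algebraically closed field of characteristic zero whose enveloping algebra has finite global dimension, or equivalently is a domain. As an application we determine the connected affine algebraic supergroups of finite cohomological dimension, extending the case of dimension zero due to Djokovi\'c and Hochschild.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AL}, Aubry and Lemaire showed that the enveloping algebra $U(\g)$ of a finite-dimensional complex Lie superalgebra $\g=\gev\oplus\godd$ is a domain exactly when $\g$ is \emph{torsion-free}, that is, when $[\xi,\xi]\neq0$ for every nonzero odd $\xi$. The same condition is equivalent to the finiteness of the global dimension of $U(\g)$. This was proved by B\o gvad (\cite{Bogvad}) for positively graded algebras and by Musson (\cite{Musson}) in general; see \cite{DK} for odd characteristic. It also says that the self-commuting cone, on which the associated varieties of Duflo and Serganova (\cite{DS}) live, is a single point. These criteria leave open the problem of finding the Lie superalgebras which satisfy them.

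Two sources of examples are familiar. One is the series $\osp(1|2n)$. The other consists of the two-step nilpotent algebras given by systems of quadrics without common zero. Djokovi\'c and Hochschild (\cite{DH}) proved that the products of a semisimple Lie algebra with copies of $\osp(1|2n)$ are the only Lie superalgebras with semisimple representation theory. Sherman (\cite{Sherman}) and Entova-Aizenbud and Serganova (\cite{ES}) later characterized the corresponding supergroups by properties of their odd elements. All of these results concern a reductive even part. As far as we know, no classification of torsion-free Lie superalgebras was available without such a hypothesis. The usual reduction to simple algebras is obstructed twice: the Levi decomposition fails for Lie superalgebras, and a quotient of a torsion-free algebra need not be torsion-free.

The purpose of this paper is to give the classification in general. We show in Theorem~\ref{thm:triple} that the odd part of a torsion-free $\g$ is canonically a direct sum $V_0\oplus V_1\oplus\dots\oplus V_m$ of commuting $\gev$-submodules, on each of which
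\[
  [\xi,[\xi,\eta]]=\omega_i(\xi,\eta)\,\xi
\]
for an alternating form $\omega_i$. Here $\omega_0=0$, and the other forms are nonzero but may be degenerate. The main result, Theorem~\ref{thm:main}, turns this into a bijection on isomorphism classes. On one side are the torsion-free Lie superalgebras. On the other are data consisting of an ordinary Lie algebra, modules over it carrying equivariant systems of quadrics, and the ranks of the $\omega_i$. Thus every torsion-free algebra is assembled from the two familiar types by one explicit construction.

Our argument uses neither root systems nor the classification of simple Lie superalgebras. We first prove that $(\ad\xi)^4$ vanishes on $\godd$ for every odd $\xi$. We then perturb $\ad\xi$ to $\ad(\xi+t\alpha)$ and read this identity to first order in $t$. The outcome is a commutative product on the image of $(\ad\xi)^2$ in $\godd$, an odd counterpart of the Jordan algebra attached in \cite{FGG} to an element $x$ of a Lie algebra with $(\ad x)^3=0$. In our situation the product is associative and has no nilpotents, and its primitive idempotents produce the orthosymplectic factors.

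Section~\ref{sec:prelim} collects the known criteria and sets up the model algebras. In \S~\ref{sec:perturb} we carry out the perturbation argument and decompose the odd part. The classification is proved in \S~\ref{sec:main}. In \S~\ref{sec:cohom} we apply it to the cohomological dimension of supergroups and to Whitehead products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torsion-free Lie superalgebras}

Unless we say otherwise, $k$ is an algebraically closed field of characteristic zero, and Lie algebras and superalgebras are finite-dimensional over $k$. Homomorphisms preserve parity.

\begin{theorem}[\cite{AL}, \cite{Bogvad}, Chapter 17 of \cite{Musson}]\label{thm:criterion}
For a Lie superalgebra $\g$ the following are equivalent:
\begin{enumerate}[1)]
\item $\g$ is torsion-free;
\item $U(\g)$ is a domain;
\item $U(\g)$ has finite global dimension.
\end{enumerate}
When they hold, the global dimension is $\dim\gev$.
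\end{theorem}

In \S\S~\ref{sec:perturb} and \ref{sec:main} we work only with condition 1). It is inherited by subalgebras.

\subsection{Triple product}

Write $V=\godd$. For $\xi,\eta\in V$ define operators on $V$ by
\[
  N_{\xi,\eta}=\ad[\xi,\eta]\,|_V,\qquad N_\xi=\tfrac12N_{\xi,\xi}=(\ad\xi)^2|_V .
\]
Then $N_{\xi,\eta}$ is symmetric and bilinear, depends only on $[\xi,\eta]$, and $N_{\xi+\eta}=N_\xi+N_{\xi,\eta}+N_\eta$. The Jacobi identity for three odd elements reads
\begin{equation}\label{eq:jacobi}
  N_{\xi,\eta}\zeta+N_{\eta,\zeta}\xi+N_{\zeta,\xi}\eta=0 .
\end{equation}
In particular,
\begin{equation}\label{eq:jacobi2}
  N_\xi\xi=0,\qquad N_{\xi,\eta}\xi=-N_\xi\eta .
\end{equation}
If $T=\ad x|_V$ with $x\in\gev$, then
\begin{equation}\label{eq:equivariance}
  [T,N_{\xi,\eta}]=N_{T\xi,\eta}+N_{\xi,T\eta},\qquad [T,N_\xi]=N_{T\xi,\xi}.
\end{equation}
This applies to each of the operators $T=N_{\alpha,\beta}$.

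\subsection{Superalgebra of an alternating form}\label{subsec:model}

Let $\omega$ be an alternating form on a finite-dimensional space $W$. Let $\oo(W,\omega)$ be the superspace with even part $S^2W$ and odd part $W$, and set
\begin{equation}\label{eq:model}
  [\xi,\xi']=\xi\xi'\in S^2W,\qquad
  [\xi\xi',\eta]=\omega(\xi,\eta)\xi'+\omega(\xi',\eta)\xi .
\end{equation}
The second formula defines an action of $S^2W$ on $W$, and the induced action on $S^2W$ is the even bracket. If $\omega$ is nondegenerate and $\dim W=2n$, then $S^2W\simeq\spp(W)$ and this is the standard description of $\osp(1|2n)$. In general, embed $(W,\omega)$ in a symplectic space. This exhibits $\oo(W,\omega)$ as a subalgebra of some $\osp(1|2n)$, so it is a Lie superalgebra.

If $R$ is the radical of $\omega$, then $S^2R$ is central in $\oo(W,\omega)$. An operator $T$ on $W$ with $\omega(T\xi,\eta)+\omega(\xi,T\eta)=0$ induces a derivation of $\oo(W,\omega)$.

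\section{Perturbation of an odd derivation}\label{sec:perturb}

Throughout this section $\g$ is torsion-free. We begin with a doubling argument. For root vectors in the presence of a reductive even part, this argument and the count of quadrics in Proposition~\ref{prop:algebra} appear in the proof of Proposition 2.6 of \cite{Sherman}, which follows \cite{DH}.

\begin{lemma}\label{lemma:square}
For every $\xi\in V$ we have $N_\xi^2=0$. Consequently $(\ad\xi)^5=0$ on $\g$.
\end{lemma}

\begin{proof}
Put $D=\ad\xi$, so that $D^2$ is an even derivation of $\g$. Its generalized eigenspaces satisfy $[\g^\lambda,\g^\mu]\subset\g^{\lambda+\mu}$. Suppose $\g^\lambda\neq0$ with $\lambda\ne0$. The odd operator $D$ is invertible on $\g^\lambda$, so $\g^\lambda$ contains a nonzero odd vector $\eta$. Then $0\neq[\eta,\eta]\in\g^{2\lambda}$. Repeating this gives infinitely many eigenvalues, which is impossible. Hence $D$ is nilpotent.

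Assume $N_\xi\neq0$ and let $h\geq1$ be maximal with $N_\xi^h\neq0$. Choose $\alpha\in V$ with $a=N_\xi^h\alpha\neq0$. By the Leibniz rule,
\[
  D^{4h}[\alpha,\alpha]=\sum_{i=0}^{2h}\binom{2h}{i}[N_\xi^i\alpha,N_\xi^{2h-i}\alpha]
  =\binom{2h}{h}[a,a]\neq0 .
\]
The left side equals $DN_\xi^{2h-1}(D[\alpha,\alpha])$, where $D[\alpha,\alpha]\in V$. Thus $2h-1\leq h$, and $h=1$. The last assertion follows from $D^4V=0$ and $D\gev\subset V$.
\end{proof}

Since the lemma holds for all odd elements at once, we may vary $\xi$ in it.

\begin{proposition}\label{prop:algebra}
Fix $\xi\in V$ and put $J=N_\xi V$. There is a unique bilinear product $\circ$ on $J$ such that
\begin{equation}\label{eq:product}
  [\xi,a\circ b]=[a,b],\qquad a,b\in J .
\end{equation}
The algebra $(J,\circ)$ is a product of copies of $k$. If $L_a$ denotes multiplication by $a$, then
\begin{equation}\label{eq:NL}
  N_{\xi,a}=2L_aN_\xi,\qquad N_{a,b}=2L_{a\circ b}N_\xi .
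\end{equation}
\end{proposition}

\begin{proof}
Write $D=\ad\xi$, $N=N_\xi$ and $H_\alpha=N_{\xi,\alpha}$. By Lemma~\ref{lemma:square}, the operator
\[
  N_{\xi+t\alpha}=N+tH_\alpha+t^2N_\alpha
\]
has square zero for all $t\in k$. The coefficient of $t$ gives
\begin{equation}\label{eq:first_order}
  NH_\alpha+H_\alpha N=0 .
\end{equation}
In particular $H_\alpha$ preserves $J$. Let $a=N\alpha$ and $b=N\beta$ be elements of $J$. We have $H_\alpha\xi=-a$ by \eqref{eq:jacobi2}, hence $[H_\alpha,N]=-N_{\xi,a}$ by \eqref{eq:equivariance}. Combining this with \eqref{eq:first_order} yields
\begin{equation}\label{eq:Nxia}
  N_{\xi,a}=-2H_\alpha N=2NH_\alpha .
\end{equation}

Now apply \eqref{eq:jacobi} to $\xi,\alpha,b$. Since $N_{\alpha,b}\xi=-D[\alpha,b]$, and $N_{b,\xi}\alpha=-2H_\beta a$ by \eqref{eq:Nxia}, we get
\[
  D[\alpha,b]=H_\alpha b-2H_\beta a\in J .
\]
As $Nb=0$, we also have $D^2[\alpha,b]=[a,b]$. Therefore
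\begin{equation}\label{eq:bracketJ}
  [a,b]=D(H_\alpha b-2H_\beta a)\in DJ .
\end{equation}
So $a\mapsto[a,a]$ is a homogeneous quadratic map $J\to DJ$ whose only zero is the origin. Over an algebraically closed field this forces $\dim DJ\geq\dim J$. Thus $D$ is injective on $J$, and \eqref{eq:product} defines a unique product, which is commutative. By \eqref{eq:bracketJ},
\[
  a\circ b=H_\alpha b-2H_\beta a=H_\beta a-2H_\alpha b .
\]
It follows that $H_\alpha b=H_\beta a$ and that $L_a=-H_\alpha|_J$. The first formula in \eqref{eq:NL} is now \eqref{eq:Nxia}, and the second follows from it by \eqref{eq:product}.

To prove associativity we compute $[H_\alpha,N_{\xi,b}]$ in two ways. By \eqref{eq:equivariance} and \eqref{eq:NL},
\[
  [H_\alpha,N_{\xi,b}]=-N_{a,b}-N_{\xi,a\circ b}=-4L_{a\circ b}N .
\]
On the other hand $H_\alpha|_J=-L_a$ and $NH_\alpha=L_aN$, so
\[
  [H_\alpha,N_{\xi,b}]=2H_\alpha L_bN-2L_bNH_\alpha=-2(L_aL_b+L_bL_a)N .
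\]
Hence $L_aL_b+L_bL_a=2L_{a\circ b}$ on $J$. Put $x=a\circ(b\circ c)$, $y=b\circ(c\circ a)$ and $z=c\circ(a\circ b)$. The identity gives $x+y=2z$ and $y+z=2x$. Subtracting, we obtain $x=z$, which is associativity.

Finally, $a\circ a=0$ implies $[a,a]=0$ and so $a=0$. A finite-dimensional commutative associative $k$-algebra without nonzero nilpotents is a product of copies of $k$.
\end{proof}

The primitive idempotents of $J$ are odd analogues of the extremal elements of a Lie algebra (cf.\ \cite{CSUW}).

\begin{definition}
A nonzero $e\in V$ is \emph{pure} if $N_eV=ke$. We then write $N_e\eta=\lambda_e(\eta)e$, where $\lambda_e$ is a nonzero linear form on $V$. Note that $\lambda_e(e)=0$ by \eqref{eq:jacobi2}.
\end{definition}

\begin{corollary}\label{cor:pure}
Every $\xi\in V$ can be written as $\xi_0+e_1+\dots+e_s$, where $N_{\xi_0}=0$, the $e_i$ are pure, and $s$ is the rank of $N_\xi$.
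\end{corollary}

\begin{proof}
Let $e_1,\dots,e_s$ be the primitive idempotents of $J$ and $u$ their sum. By \eqref{eq:NL}, the operator $N_{e_i}=L_{e_i}N_\xi$ has image $ke_i$. For $\xi_0=\xi-u$ the same formulas give
\[
  N_{\xi_0}=N_\xi-N_{\xi,u}+N_u=N_\xi-2N_\xi+N_\xi=0. \qedhere
\]
\end{proof}

This decomposition was obtained separately for each $\xi$. The remainder of the section shows that it comes from a decomposition of the vector space $V$.

\begin{lemma}\label{lemma:pair}
Let $e$ be pure.
\begin{enumerate}[1)]
\item There is a pure element $f$ with $\lambda_e(f)=1$.
\item If $f$ is pure and $\lambda_e(f)\neq0$, then $\lambda_f(e)=-\lambda_e(f)$ and
\begin{equation}\label{eq:pair}
  N_{e,f}\eta=\lambda_e(\eta)f+\lambda_f(\eta)e,\qquad\eta\in V .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\zeta\in V$, equations \eqref{eq:equivariance} and \eqref{eq:jacobi2} give
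\begin{equation}\label{eq:comm}
  [N_e,N_\zeta]=\lambda_e(\zeta)N_{e,\zeta},\qquad N_{e,\zeta}e=-\lambda_e(\zeta)e .
\end{equation}
Hence $N_\zeta=0$ implies $\lambda_e(\zeta)^2=0$. Since $\lambda_e\neq0$, Corollary~\ref{cor:pure} shows that $\lambda_e$ is nonzero on some pure element. Rescaling it proves 1).

For 2), apply \eqref{eq:comm} to the pairs $(e,f)$ and $(f,e)$. We find $N_{e,f}\neq0$ and
\[
  \lambda_e(f)N_{e,f}=[N_e,N_f]=-\lambda_f(e)N_{e,f}.
\]
Thus $\lambda_f(e)=-\lambda_e(f)$. Now \eqref{eq:pair} follows from
$[N_e,N_f]\eta=\lambda_f(\eta)\lambda_e(f)e-\lambda_e(\eta)\lambda_f(e)f$.
\end{proof}

\begin{lemma}\label{lemma:span}
Let $e,f$ be pure with $\lambda_e(f)=1$. There is a $\gev$-submodule $W\subset V$ containing $e$ and $f$, and a linear map $W\to V^*$, $\xi\mapsto\lambda_\xi$, such that
\begin{equation}\label{eq:W}
  N_{\xi,\xi'}\eta=\lambda_\xi(\eta)\xi'+\lambda_{\xi'}(\eta)\xi,
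  \qquad \xi,\xi'\in W,\ \eta\in V .
\end{equation}
The form $\omega(\xi,\xi')=\lambda_\xi(\xi')$ on $W$ is alternating, and $\omega(e,f)=1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the identity component of the algebraic group of automorphisms of $\g$, and let $W$ be the span of the orbit $\Gamma e$. The Lie algebra of $\Gamma$ contains $\ad\gev$, so $W$ is a $\gev$-submodule. Every $\gamma e$ is pure, with $\lambda_{\gamma e}=\lambda_e\circ\gamma^{-1}$.

The even derivation $(\ad f)^2$ is nilpotent, so its exponential belongs to $\Gamma$. It sends $e$ to $e+\lambda_f(e)f=e-f$. Hence $f\in W$. Moreover $\lambda_e(e-f)\neq0$, so the open set
\[
  \{(\gamma,\gamma')\in\Gamma\times\Gamma:\lambda_{\gamma e}(\gamma'e)\neq0\}
\]
is nonempty, and therefore dense. On this set \eqref{eq:W} holds for $\xi=\gamma e$ and $\xi'=\gamma'e$, by Lemma~\ref{lemma:pair}. Both sides are regular in $(\gamma,\gamma')$, so \eqref{eq:W} holds for all $\xi,\xi'\in\Gamma e$.

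Suppose $\sum c_j\xi_j=0$ with $\xi_j\in\Gamma e$. Then
\[
  0=\sum c_jN_{\xi_j,e}\eta=\Big(\sum c_j\lambda_{\xi_j}(\eta)\Big)e
\]
for every $\eta$. Thus $\xi\mapsto\lambda_\xi$ extends linearly to $W$, and \eqref{eq:W} extends by bilinearity. In particular $N_\xi\eta=\lambda_\xi(\eta)\xi$ for all $\xi\in W$, so the notation agrees with the earlier one on pure elements. The form $\omega$ is alternating because $N_\xi\xi=0$.
\end{proof}

\begin{lemma}\label{lemma:split}
In the situation of Lemma~\ref{lemma:span}, let $W'=\{\eta\in V:[\eta,W]=0\}$. Then $W'$ is a $\gev$-submodule and $V=W\oplus W'$.
\end{lemma}

\begin{proof}
The space $W'$ is a submodule because $W$ is one, and $W\cap W'=0$ because $\g$ is torsion-free. Put $C=\{\eta\in V:[e,\eta]=[f,\eta]=0\}$. We show that $V=W+C$ and that $C\subset W'$.

Let $\eta\in V$. After subtracting a combination of $e$ and $f$, we may assume $\lambda_e(\eta)=\lambda_f(\eta)=0$. Set $r=N_{e,\eta}f$. This lies in $W$, since $f\in W$ and $W$ is a submodule. As $N_{e,f}\eta=0$, the Jacobi identity \eqref{eq:jacobi} gives $N_{f,\eta}e=-r$. We evaluate each of the following brackets of even elements in two ways, letting either factor act as a derivation on the other:
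\begin{align*}
  \big[\tfrac12[e,e],[f,\eta]\big]&=[N_ef,\eta]=[e,\eta],
  &\big[\tfrac12[e,e],[f,\eta]\big]&=-[N_{f,\eta}e,e]=[e,r],\\
  \big[\tfrac12[f,f],[e,\eta]\big]&=[N_fe,\eta]=-[f,\eta],
  &\big[\tfrac12[f,f],[e,\eta]\big]&=-[N_{e,\eta}f,f]=-[f,r].
\end{align*}
Hence $\eta-r\in C$, and $V=W+C$.

Now let $\eta\in C$ and $\xi\in W$. To prove $[\eta,\xi]=0$ we may assume $\omega(e,\xi)=\omega(f,\xi)=0$. Since $N_e\eta=[e,[e,\eta]]=0$, we have $\lambda_e(\eta)=0$, and likewise $\lambda_f(\eta)=0$. Put $T=N_{\xi,\eta}$ and $c=-\lambda_\xi(\eta)$. By \eqref{eq:jacobi} and \eqref{eq:W},
\[
  Te=-N_{e,\xi}\eta=ce,\qquad Tf=-N_{f,\xi}\eta=cf .
\]
Applying $T$ to the equality $e=N_ef$ and using \eqref{eq:equivariance} gives $ce=3ce$. So $c=0$, that is, $[e,[\eta,\xi]]=0$. Finally, \eqref{eq:W} shows that
\[
  \xi=N_{e,\xi}f=-[f,[e,\xi]] .
\]
Since $\ad\eta$ anticommutes with $\ad e$ and with $\ad f$, we conclude that $[\eta,\xi]=-[f,[e,[\eta,\xi]]]=0$.
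\end{proof}

\begin{theorem}\label{thm:triple}
Let $\g$ be a torsion-free Lie superalgebra. There is a decomposition into $\gev$-submodules
\[
  \godd=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad [V_i,V_j]=0\ \text{ for } i\neq j,
\]
and there are alternating forms $\omega_i$ on $V_i$, with $\omega_0=0$ and $\omega_i\neq0$ for $i\geq1$, such that
\begin{equation}\label{eq:triple}
  [\xi,[\xi,\eta]]=\omega_i(\xi,\eta)\,\xi,\qquad\xi,\eta\in V_i .
\end{equation}
The forms are $\gev$-invariant, and the pairs $(V_i,\omega_i)$ are unique up to a permutation of the indices $1,\dots,m$.
\end{theorem}

\begin{proof}
Existence is proved by induction on $\dim V$. If $N_\xi=0$ for all $\xi$, take $V_0=V$. Otherwise Corollary~\ref{cor:pure} provides a pure element, and Lemmas~\ref{lemma:pair}--\ref{lemma:split} give $V=W\oplus W'$. Take $V_1=W$ and apply the induction hypothesis to the torsion-free subalgebra $\gev\oplus W'$.

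Let $T=\ad x|_V$ with $x\in\gev$. Applying $T$ to \eqref{eq:triple} and using \eqref{eq:equivariance}, we get
\[
  \omega_i(T\xi,\eta)\xi+\omega_i(\xi,\eta)T\xi+\omega_i(\xi,T\eta)\xi=\omega_i(\xi,\eta)T\xi .
\]
Hence $\omega_i$ is invariant.

For uniqueness, let $R_i$ be the radical of $\omega_i$. Writing $\xi=\sum\xi_i$ and $\eta=\sum\eta_i$, we have
$N_\xi\eta=\sum\omega_i(\xi_i,\eta_i)\xi_i$.
The image of $N_\xi$ is therefore spanned by those $\xi_i$ which are not in $R_i$. So the set of pure elements is the union of the sets $V_i\setminus R_i$, $i\geq1$, and $V_1,\dots,V_m$ are the irreducible components of its Zariski closure. Since $\g$ is torsion-free, $V_0$ is the centralizer of $V_1+\dots+V_m$ in $V$. The forms are determined by \eqref{eq:triple}.
\end{proof}

\section{Classification}\label{sec:main}

We now describe the data from which the whole of $\g$ is recovered.

\begin{definition}\label{defn:datum}
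An \emph{anisotropic datum} $\datum$ consists of an integer $m\geq0$, positive integers $n_1,\dots,n_m$, a Lie algebra $\h$, finite-dimensional $\h$-modules $R_0,\dots,R_m$ (possibly zero), and homomorphisms of $\h$-modules $\beta_i:S^2R_i\to\h$, such that
\begin{enumerate}[(a)]
\item the image of each $\beta_i$ acts as zero on each $R_j$;
\item if $r_i\in R_i$ and $\sum_{i=0}^m\beta_i(r_ir_i)=0$, then all $r_i=0$.
\end{enumerate}
An isomorphism of data is given by a permutation of $1,\dots,m$ matching the $n_i$, together with compatible isomorphisms of the Lie algebras and the modules which intertwine the $\beta_i$.
\end{definition}

Given $\datum$, let $E_i$ be a symplectic space of dimension $2n_i$ for $i\geq1$, and put $E_0=0$. Let $\omega_i$ be the alternating form on $V_i=E_i\oplus R_i$ which extends the form on $E_i$ and has radical $R_i$. Let $\h$ act as zero on $E_i$. By \S~\ref{subsec:model}, $\h$ then acts by derivations on
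\[
  \oo=\prod_{i=0}^m\oo(V_i,\omega_i).
\]
Let $I\subset\h\ltimes\oo$ be the span of the elements $s-\beta_i(s)$, for $s\in S^2R_i$ and $0\le i\le m$. It commutes with $\oo$ by (a), and it is stable under $\h$ because the $\beta_i$ are equivariant. So $I$ is an ideal, and we define
\[
  \g(\datum)=(\h\ltimes\oo)/I .
\]
As vector spaces,
\begin{equation}\label{eq:parts}
  \g(\datum)_{\bar0}=\h\oplus\bigoplus_{i=1}^m\big(S^2E_i\oplus(E_i\otimes R_i)\big),\qquad
  \g(\datum)_{\bar1}=\bigoplus_{i=0}^m(E_i\oplus R_i).
\end{equation}

For example, $m=1$ with $\h=R_0=R_1=0$ gives $\osp(1|2n_1)$. If instead $R_0=0$, $\h=R_1=k$ and $\beta_1\neq0$, we get the semidirect product of $\osp(1|2n_1)$ with a Heisenberg superalgebra. Taking $m=0$ with $\h$ abelian and acting trivially gives the two-step nilpotent algebras of the introduction.

\begin{theorem}\label{thm:main}
Let $\g$ be a finite-dimensional Lie superalgebra over an algebraically closed field of characteristic zero. Then $U(\g)$ has finite global dimension, or equivalently is a domain, if and only if $\g\simeq\g(\datum)$ for an anisotropic datum $\datum$. The datum is determined by $\g$ up to isomorphism.
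\end{theorem}

Before giving the proof, we record what the theorem says about the structure of $\g$.

\begin{corollary}\label{cor:structure}
Let $\g$ be torsion-free.
\begin{enumerate}[1)]
\item $\g$ is the semidirect product of a subalgebra $\prod_{i=1}^m\osp(1|2n_i)$ and an ideal $\mathfrak r$ satisfying $[[\mathfrak r_{\bar1},\mathfrak r_{\bar1}],\godd]=0$.
\item If $\g$ has no subalgebra isomorphic to $\osp(1|2)$, in particular if $\g$ is solvable, then $[[\godd,\godd],\godd]=0$.
\item If $\g$ has no nonzero abelian ideal, it is the product of a semisimple Lie algebra and copies of $\osp(1|2n_i)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\g=\g(\datum)$ and $R=\bigoplus_{i=0}^mR_i$. The projections $V_i\to E_i$, together with the zero map on $\h$, define a split surjection onto $\prod\oo(E_i,\omega_i)$. Its kernel $\mathfrak r$ has odd part $R$, and $[[R,R],\godd]=0$ by (a). This proves 1). In 2) we must have $m=0$. In 3) the abelian ideal $[R,R]$ vanishes, so $R=0$ and $\g=\h\times\prod\osp(1|2n_i)$, where $\h$ has no nonzero abelian ideal.
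\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:criterion} we have to classify the torsion-free algebras.

First, $\g(\datum)$ is torsion-free. Indeed, let $\xi=\sum(e_i+r_i)$ with $e_i\in E_i$ and $r_i\in R_i$, and suppose $[\xi,\xi]=0$. The component of $[\xi,\xi]$ in $S^2E_i$ is $e_ie_i$, so every $e_i$ vanishes. Then $\sum\beta_i(r_ir_i)=0$, and $\xi=0$ by (b).

Conversely, let $\g$ be torsion-free and take $(V_i,\omega_i)$ from Theorem~\ref{thm:triple}. Put $\oo=\prod\oo(V_i,\omega_i)$. Define $\varphi:\oo\to\g$ to be the identity on the odd part and $\varphi(\xi\xi')=[\xi,\xi']$ on $S^2V_i$. This map is $\gev$-equivariant. By polarizing \eqref{eq:triple} and using $[V_i,V_j]=0$, we see that an even element $u\in\oo$ acts on $V$ in the same way as $\varphi(u)$. These two facts show that $\varphi$ is a homomorphism.

Let $R_i$ be the radical of $\omega_i$; it is a $\gev$-submodule. Choose a vector space complement $E_i$ to $R_i$ in $V_i$, of dimension $2n_i$, and set
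\[
  \h=\{x\in\gev:[x,E_i]=0\text{ for all }i\}.
\]
Since the $\omega_i$ are invariant, restriction of $\ad x$ to the $E_i$ defines a linear map
\[
  \rho:\gev\to\bigoplus_{i=1}^m\big(\spp(E_i)\oplus\Hom(E_i,R_i)\big)
\]
with kernel $\h$. By \eqref{eq:model}, $\rho\circ\varphi$ maps $P=\bigoplus\big(S^2E_i\oplus(E_i\otimes R_i)\big)$ isomorphically onto the target. Hence $\varphi$ is injective on $P$ and
\begin{equation}\label{eq:even_split}
  \gev=\h\oplus\varphi(P).
\end{equation}
The space $\varphi(S^2R_i)$ acts as zero on $V$, so it lies in $\h$. Let $\beta_i$ be the restriction of $\varphi$ to $S^2R_i$. Then (a) holds, and (b) holds because $\g$ is torsion-free and the $R_i$ commute with one another. We have obtained an anisotropic datum $\datum$. The inclusion of $\h$ and the map $\varphi$ define a homomorphism $\h\ltimes\oo\to\g$ which vanishes on $I$. The induced map $\g(\datum)\to\g$ is bijective by \eqref{eq:parts} and \eqref{eq:even_split}.

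Applied to $\g(\datum)$ with its given subspaces $E_i$, this procedure returns $\datum$. The $V_i$ and $R_i$ are canonical by Theorem~\ref{thm:triple}. So for uniqueness we only have to compare two choices of complements $E_i$ and $E_i'$. Each $E_i'$ is the graph of a linear map $T_i:E_i\to R_i$. Choose $x\in\varphi(\bigoplus E_i\otimes R_i)$ with $\rho(x)=(T_i)$. Then $\ad x$ kills every $R_i$, and $(\ad x)^2V=0$. Hence $\ad x$ is nilpotent on the ideal $[V,V]\oplus V$. This ideal contains $x$, so $\ad x$ is nilpotent on $\g$. The automorphism $\exp(\ad x)$ fixes each $R_i$ and carries $E_i$ onto $E_i'$. It therefore induces an isomorphism between the two data.
\end{proof}

\begin{remark}
Some restriction on the characteristic is needed. Suppose $k$ has characteristic $3$. Let $A=k[x]/(x^3)$, and let $\gamma(f)$ be the coefficient of $x^2$ in $f\in A$. Take the odd part to be $A$ and the even part to be $A\partial_x\oplus kc$, with $c$ central and
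\[
  [f\partial_x,g]=(fg)',\qquad [f,g]=fg\,\partial_x+\gamma(f)\gamma(g)c .
\]
The Jacobi identities follow from $2=-1$, $\gamma(f')=0$ and $(f^3)'=0$. If $f^2=0$ then $f\in kx^2$, so this Lie superalgebra is torsion-free. But $N_1$ is a nonzero multiple of $\partial_x$, so $N_1^2\neq0$ and the conclusion of Theorem~\ref{thm:triple} fails. We do not know whether the theorem holds in characteristic $p\geq5$.
\end{remark}

\section{Cohomological dimension of supergroups and Whitehead products}\label{sec:cohom}

Let $G$ be an affine algebraic supergroup over $k$, with even subgroup $\Gev$ and Lie superalgebra $\g$. Its \emph{cohomological dimension} $\cd G$ is the supremum of the integers $i$ such that $H^i(G,M)\neq0$ for some rational $G$-module $M$. We use the following standard facts.
\begin{enumerate}[(i)]
\item The functor $G\mapsto(\Gev,\godd)$ is an equivalence onto the category of Harish-Chandra pairs, and rational $G$-modules are the same as $(\g,\Gev)$-modules (\cite{Masuoka}). Induction from $\Gev$ to $G$ is the exact functor $\Hom_{U(\gev)}(U(\g),-)$.
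\item The quotient of $G$ by a closed normal subgroup $K$ is affine (\cite{Zubkov}), and its pair is the quotient of the pairs (\cite{Masuoka}). The Hochschild--Serre spectral sequence gives $\cd G\leq\cd K+\cd G/K$.
\item The cohomological dimension of an ordinary affine algebraic group $H$ is the dimension of its unipotent radical $R_u(H)$ (\cite{Hochschild}).
\item The connected supergroup $OSp(1|2n)$ has cohomological dimension zero (\cite{DH}).
\end{enumerate}

Sherman proved that, for connected $G$, one has $\cd G=0$ exactly when $\Gev$ is reductive and no nonzero odd element has a semisimple square (Theorem 1.2 of \cite{Sherman}). The classification shows what the second condition means on its own.

\begin{theorem}\label{thm:supergroup}
For a connected affine algebraic supergroup $G$ the following are equivalent:
\begin{enumerate}[1)]
\item $\cd G<\infty$;
\item there is no nonzero $\xi\in\godd$ such that $[\xi,\xi]$ is a semisimple element of $\Lie\Gev$;
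\item $\g\simeq\g(\datum)$ for an anisotropic datum such that $\sum\beta_i(r_ir_i)$ is semisimple in $\Lie\Gev$ only when all $r_i=0$.
\end{enumerate}
In this case $\cd G=\dim R_u(\Gev)$.
\end{theorem}

\begin{proof}
The implication 1) $\Rightarrow$ 2) adapts Sherman's argument. Suppose $\xi\neq0$ and $x=[\xi,\xi]$ is semisimple. Taking the kernel of $x$ is an exact functor $M\mapsto M^x$ on rational modules, and $\xi$ acts on $M^x$ as a differential. By Lemma 3.2 and the proof of Proposition 3.1 in \cite{Sherman}, there is an odd $f\in k[G]$ with $\xi f=1$. Multiplication by $f$ is a contracting homotopy of $k[G]^x$. Every injective module is a summand of a sum of copies of $k[G]$ and its parity shift. So $M^x$ is acyclic for every injective $M$, and hence for every $M$ with a finite injective resolution. If $\cd G=d$ is finite, then $\Ext_G^{d+1}(S,k)=H^{d+1}(G,S^*)=0$ for all finite-dimensional $S$, so $k$ has such a resolution. But $k^x=k$ is not acyclic.

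Since $0$ is semisimple, 2) implies that $\g$ is torsion-free. So 3) follows from Theorem~\ref{thm:main}.

Assume 3), and put $R=\bigoplus R_i$. The connected group $\Gev$ preserves each $V_i$ and $\omega_i$. Its action on the spaces $V_i/R_i$, together with the projection $\godd\to\godd/R$, defines a surjection
\[
  G\to\prod_{i=1}^mOSp(1|2n_i).
\]
The kernel $K$ has odd part $R$, and $R_u(K_{\bar0})=R_u(\Gev)$.

The space $[R,R]$ is an abelian ideal of $\gev$ acting as zero on $\godd$. Let $A$ be the smallest closed subgroup of $\Gev$ whose Lie algebra contains it. Then $A$ is connected, commutative and normal, and it acts trivially on $\godd$. Write $A=T\times U$ with $T$ a torus and $U$ unipotent. The pair $(A,R)$ defines a normal subgroup $L$ of $K$ in which $T$ is central. The quotient $K/L=K_{\bar0}/A$ is an ordinary group, whose unipotent radical has dimension $\dim R_u(\Gev)-\dim U$. Applying (ii)--(iv) to the series $T\subset L\subset K\subset G$, we obtain
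\begin{equation}\label{eq:cd}
  \cd G\leq\cd(L/T)+\dim R_u(\Gev)-\dim U .
\end{equation}

The Lie superalgebra $\mathfrak n=\Lie U\oplus R$ of $L/T$ is torsion-free, because $[r,r]\notin\Lie T$ for $r\neq0$. Grade it by placing $R$ in degree $1$ and $\Lie U$ in degree $2$. By Theorem~\ref{thm:criterion}, the minimal graded free resolution of $k$ over $U(\mathfrak n)$ has length at most $\dim U$. The rational $L/T$-modules are the locally nilpotent $\mathfrak n$-modules, and the graded dual of $U(\mathfrak n)$ is the injective module $k[L/T]$. So the graded dual of this resolution is an injective resolution of $k$. Its tensor product with any rational module $M$ is an injective resolution of $M$. Thus $\cd(L/T)\leq\dim U$, and \eqref{eq:cd} gives $\cd G\leq\dim R_u(\Gev)$. This proves 1).

The opposite inequality follows from (i), (iii) and Shapiro's lemma for $\Gev\subset G$.
\end{proof}

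Our last application needs only the nilpotent case of the classification. Recall that a simply connected space is \emph{rationally elliptic} if its total rational homotopy and cohomology are finite-dimensional.

\begin{proposition}\label{prop:whitehead}
Let $X$ be a simply connected space with finite-dimensional total rational homotopy, such that $H_*(\Omega X;\QQ)$ has finite global dimension. This holds, for instance, if $X$ is coformal and rationally elliptic. Then the Whitehead product $[[\alpha,\beta],\gamma]$ vanishes for all $\alpha,\beta,\gamma\in\pi_{\mathrm{even}}(X)\otimes\QQ$.
\end{proposition}

\begin{proof}
Put $L=\pi_*(\Omega X)\otimes\QQ$. By the Milnor--Moore theorem, $H_*(\Omega X;\QQ)=U(L)$. If $X$ is coformal, then $\Ext_{U(L)}(\QQ,\QQ)\simeq H^*(X;\QQ)$ (see \cite{FHT}), which explains the example. The trivial module has a finite free resolution over $U(L)$, hence over $U(L\otimes\overline\QQ)$. A nonzero odd $\xi$ with $[\xi,\xi]=0$ would generate an exterior algebra over which $U(L\otimes\overline\QQ)$ is free, and over which the trivial module has infinite projective dimension. So $L\otimes\overline\QQ$ is torsion-free. It is also nilpotent, being positively graded and finite-dimensional. Now apply Corollary~\ref{cor:structure}, 2), noting that $L_{\bar1}=\pi_{\mathrm{even}}(X)\otimes\QQ$.
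\end{proof}

Anick conjectured that a simply connected finite complex is, rationally, a skeleton of elliptic spaces agreeing with it through any prescribed dimension (see \S~39 of \cite{FHT}). Proposition~\ref{prop:whitehead} shows that such spaces cannot in general be chosen coformal. Indeed, $[[\iota_1,\iota_1],\iota_2]$ is nonzero in $\pi_4(S^2\vee S^2)\otimes\QQ$, so $S^2\vee S^2$ is not the $5$-skeleton of any coformal rationally elliptic complex.

\begin{thebibliography}{CSUW01}

\bibitem[AL85]{AL}
M.~Aubry and J.-M.~Lemaire, \emph{Zero divisors in enveloping algebras of graded Lie algebras}, J. Pure Appl. Algebra \textbf{38} (1985), 159--166.

\bibitem[B{\o}g84]{Bogvad}
R.~B{\o}gvad, \emph{Some elementary results on the cohomology of graded Lie algebras}, Ast\'erisque \textbf{113--114} (1984), 156--166.

\bibitem[CSUW01]{CSUW}
A.~M. Cohen, A.~Steinbach, R.~Ushirobira and D.~Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra \textbf{236} (2001), 122--154.

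\bibitem[DH76]{DH}
D.~\v{Z}. Djokovi\'c and G.~Hochschild, \emph{Semisimplicity of 2-graded Lie algebras, II}, Illinois J. Math. \textbf{20} (1976), 134--143.

\bibitem[DK19]{DK}
C.~M. Drupieski and J.~R. Kujawa, \emph{Support varieties and modules of finite projective dimension for modular Lie superalgebras}, with an appendix by L.~L. Avramov and S.~B. Iyengar, arXiv:1912.07117.

\bibitem[DS05]{DS}
M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES20]{ES}
I.~Entova-Aizenbud and V.~Serganova, \emph{Jacobson--Morozov lemma for algebraic supergroups}, arXiv:2007.08731.

\bibitem[FGG07]{FGG}
A.~Fern\'andez L\'opez, E.~Garc\'ia and M.~G\'omez Lozano, \emph{The Jordan algebras of a Lie algebra}, J. Algebra \textbf{308} (2007), 164--177.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, 2001.

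\bibitem[Hoc61]{Hochschild}
G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961), 492--519.

\bibitem[Mas12]{Masuoka}
A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121.

\bibitem[Mus12]{Musson}
I.~M. Musson, \emph{Lie superalgebras and enveloping algebras}, Graduate Studies in Mathematics, vol.~131, Amer. Math. Soc., 2012.

\bibitem[She20]{Sherman}
A.~Sherman, \emph{Two geometric proofs of the classification of algebraic supergroups with semisimple representation theory}, arXiv:2012.11317.

\bibitem[Zub09]{Zubkov}
A.~N. Zubkov, \emph{Affine quotients of supergroups}, Transform. Groups \textbf{14} (2009), 713--745.

\end{thebibliography}

\end{document}
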